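\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Limits of Two Choices in Dynamic Hash Tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Insert $m$ keys into $n$ bins, each into the less loaded of two random bins. Berenbrink et al.~[STOC'00] proved that the maximum load exceeds the average $m/n$ by only $\lg\lg n+O(1)$, however large $m$ is. In a hash table, keys are also deleted, and a key that returns has the same two bins as before. Bansal and Kuszmaul~[FOCS'22] showed that, on four bins, such reinsertions defeat every strategy that ignores the identities of the keys. Their bound does not apply to other strategies.

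We prove that no strategy can keep the excess independent of $m$ without moving keys. For every $n\ge2$ and every such strategy, there is a sequence of $O(m\log(m/n))$ operations, with at most $m$ keys present at a time, after which the expected maximum load is $m/n+\Omega(\sqrt{\log(m/n)})$. For $m=n^{1+\varepsilon}$, the excess is exponentially larger than $\lg\lg n$. This holds for fully random hashing, for simple tabulation, and for all other pairwise independent hash functions. The strategy may use unlimited time and memory.

For large $n$, the bound extends to tables that use a constant expected number of probes. If keys may be moved, an excess of $\Delta=o(\sqrt{\log(m/n)})$ requires $\Omega(1/\Delta^2)$ moves per operation. Finally, for fixed $n$ and strategies that ignore identities, we give a short proof that the expected excess is $\Omega(m^{1/3})$.
\end{abstract}

\section{Introduction}

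Suppose that $m$ balls arrive one at a time, and that each is put in the less loaded of two random bins out of $n$. For $m=O(n)$, Azar et al.~\cite{ABKU} showed that the maximum load is $\lg\lg n+O(1)$ with high probability. Berenbrink et al.~\cite{BCSV} showed that, for every $m$, it is $m/n+\lg\lg n+O(1)$ with high probability in $n$. Thus the \emph{overload}, the amount by which the maximum load exceeds $\mu=m/n$, does not grow with the number of balls. With one choice it grows like $\sqrt\mu$.

A main application is a hash table. The balls are keys, the bins are buckets, and the two choices are computed by hash functions, so that a key can be found again. The overload is the spare capacity that each bucket needs. Dahlgaard, Knudsen, Rotenberg and Thorup~\cite{DKRT} proved that simple tabulation, a fast and concrete hash function, gives expected maximum load $\lg\lg n+O(1)$ when $m=O(n)$. They left open whether a practical hash function can give overload $\lg\lg n+O(1)$ when $m\gg n$.

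In this paper we ask whether that goal can be reached in a table that also supports deletions. Now $m$ bounds the number of keys present at any time. The operations are chosen without knowledge of the hash functions, and a deleted key may be inserted again with the same choices. A strategy is \emph{stable} if it never moves a key that is present. For $m=O(n)$, reinsertions are harmless, and the greedy rule keeps the maximum load at $\lg\lg n+O(1)$~\cite{Cole,Vocking}. For $m\gg n$, Bansal and Kuszmaul~\cite{BK} proved that on four bins every stable \emph{ID-oblivious} strategy can be forced to overload $m^{\Omega(1)}$. Such a strategy sees the choices of a key, but not the key itself. A hash table does see its keys, and it could in principle recognize those that return. To our knowledge, no published result excludes overload $\lg\lg n+O(1)$ for such a strategy, for all $m$.

\paragraph{Results}
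We show that every stable strategy has an overload that grows with $\mu$. The proof needs very little from the hash functions. We call a way of assigning a constant number of choices to each key \emph{universal} if it satisfies two bounds on collisions between pairs of keys (Definition~\ref{def:universal}). This covers two independent simple tabulation functions, as well as fully random ones, for every $n\ge2$.

We bound a quantity that is more robust than the maximum load. The \emph{overflow} is $\sum_i\max\{\ell_i-\mu,0\}$, where $\ell_i$ is the load of bin $i$.

\begin{theorem}\label{thm:main}
Let the choices be universal, and let $\mu=m/n$ be at least a sufficiently large constant. There are a distribution on sequences of $O(m\log\mu)$ operations and a fixed set of times with the following property. For every stable strategy, with probability $\Omega(1)$, the overflow averaged over these times is $\Omega(n\sqrt{\log\mu})$.

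In particular, for every stable strategy, there are a fixed sequence and a fixed time at which the expected maximum load is
\[
 \frac mn+\Omega\!\left(\sqrt{\log\frac mn}\right).
\]
\end{theorem}

For $m=n^{1+\varepsilon}$, the overload is therefore $\Omega(\sqrt{\log n})$, against $\lg\lg n+O(1)$ without deletions. The theorem also rules out a better high probability bound in this range. Indeed, the overflow is at most $m$, so at the fixed time the overload is $\Omega(\sqrt{\log\mu})$ with probability at least $1/\mu$.

Two natural relaxations give only limited help. The first is to move keys occasionally.

\begin{theorem}\label{thm:moves}
Let the choices be universal. There is a constant $c>0$ such that the following holds for $1\le\Delta\le c\sqrt{\log\mu}$. If a strategy has expected overflow at most $\Delta n$ at every time of every sequence, then on some sequence it makes $\Omega(1/\Delta^2)$ expected moves per operation.
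\end{theorem}

The second is to bound the number of probes only in expectation, as in open addressing. Each key $x$ then has a \emph{probe sequence} $h_1(x),h_2(x),\ldots$ of bins, and placing $x$ in $h_r(x)$ has \emph{cost} $r$.

\begin{theorem}\label{thm:probes}
Suppose that $\Pr[h_r(x)=h_{r'}(y)]\le1/n$ for all $r,r'$ and all distinct keys $x,y$. Fix $r_0\ge1$, and let $n$ and $\mu$ be sufficiently large in terms of $r_0$. Every stable strategy in which each insertion has expected cost at most $r_0$ has expected maximum load $\mu+\Omega(\sqrt{\log\mu})$ at some time of some sequence.
\end{theorem}

So a stable table with buckets of size $b$ and a constant expected number of probes must leave $\Omega(\sqrt{\log b})$ slots per bucket unused. Finally, the same method gives an explicit exponent for the strategies studied in~\cite{BK}.

\begin{theorem}\label{thm:oblivious}
Fix $n\ge2$, and let the two choices be independent and fully random. For every stable ID-oblivious strategy, there is a sequence of $O(m^{5/3})$ operations after which the expected maximum load is $m/n+\Omega(m^{1/3})$. The same holds for $n\ge4$ when the choices are two distinct random bins. The constants depend on $n$.
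\end{theorem}

\paragraph{Alternatives}
The published upper bounds for $m\gg n$ either restrict the operations, move keys, or accept an overload polynomial in $\mu$.

If no key is ever reinserted, the \textsc{ModulatedGreedy} strategy of~\cite{BK} has overload $O(\log m)$ with high probability in $m$. At that level of probability, $\Omega(\log m)$ is unavoidable for fixed $n$ even without deletions, because of rare runs of unlucky keys. Such runs have no bearing on the expected overload at a given time, which is what Theorem~\ref{thm:main} bounds.

If keys may be moved, constant overload is possible. Dietzfelbinger and Weidling~\cite{DW} obtain it with $O(\mu)$ expected moves per operation, and Bender, Kuszmaul, Shi and Silver~\cite{BKSS} with $O(\log\log\mu)$. The latter cite the ID-oblivious lower bound as evidence that moves are necessary. Theorem~\ref{thm:moves} proves that constant overload requires moves at a constant rate, for all strategies.

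Among stable strategies, the greedy rule has overload $\lg\lg n+O(\mu)$~\cite{Vocking}, and the three-choice scheme behind Iceberg hashing has overload $O(\sqrt{\mu\log\mu}+\log\log n)$~\cite{Iceberg}. Theorems~\ref{thm:main} and~\ref{thm:probes} show that the term depending on $\mu$ cannot be removed.

The work on explicit hash functions for two choices~\cite{AKT,Chen,DKRT} concerns $m=O(n)$, and aims to match fully random hashing. Our obstruction is present for fully random hashing too.

\paragraph{Techniques}
The following description is informal. When a block of keys is deleted from a full table, its replacements must go to nearly the same bins. A block therefore stores any imbalance that it has acquired. The idea of storing imbalance in groups of keys, and adding to it with a set that is reinserted again and again, is due to Bansal and Kuszmaul~\cite{BK}.

We insert a set of \emph{couriers}, about $k$ per bin, and split it into two halves. The numbers of keys in the two halves that can use a given bin differ by about $\sqrt k$, and this difference is the same whenever the split is repeated. A strategy that recognizes the couriers can cancel the effect of one known split. We therefore prepare $M$ random splits, with $M$ a large multiple of $k$, and select one only after the couriers have been placed. No placement cancels them all.

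To make the imbalances accumulate, we keep one block at each vertex of an $M$-dimensional hypercube. The couriers follow a random walk, using the $j$th split whenever it crosses dimension $j$. A bounded potential, built from majority votes over the choices of the couriers, gains about $n\sqrt k$ per step. The strategy can offset this only by overflow or by moves. The table has room for $2^M$ blocks when $k=\Theta(\log\mu)$, which gives the bound. The use of majorities over random splits resembles the boosting attack in adaptive data analysis~\cite{BH}.

Our results stop short of determining the optimal overload. We prove no matching upper bounds, and we do not address the insertion-only question of~\cite{DKRT}.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} defines the model and the sequences that we use. In Section~\ref{sec:main}, we prove a deterministic inequality for these sequences and derive Theorem~\ref{thm:main}. Section~\ref{sec:relax} proves Theorems~\ref{thm:moves} and~\ref{thm:probes}, and Section~\ref{sec:oblivious} proves Theorem~\ref{thm:oblivious}. Three probabilistic lemmas are proved in Section~\ref{sec:lemmas}.

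\section{Preliminaries}\label{sec:prelim}

\subsection{Choice functions}

The bins are $[n]=\{1,\ldots,n\}$, and the keys come from a universe of size at least $2m$. A \emph{choice function} is a random map $H$ that assigns to each key a nonempty set of at most $d$ bins.

\begin{definition}\label{def:universal}
A choice function is \emph{universal}, with parameters $\alpha\ge1$ and $\beta>0$, if for all distinct keys $x,y$,
\[
 \E\,|H(x)\cap H(y)|\le\frac\alpha n
 \qquad\text{and}\qquad
 \Pr[H(x)\cap H(y)=\emptyset]\ge\beta .
\]
\end{definition}

We treat $d$, $\alpha$ and $\beta$ as constants. Outside Section~\ref{sec:oblivious}, hidden constants depend only on them.

Suppose that $H(x)=\{h_0(x),h_1(x)\}$, where $h_0$ and $h_1$ are independent, and each is uniform on $[n]$ and pairwise independent. Simple tabulation is such a function~\cite{PT}. The four hash values of two distinct keys are then independent and uniform, so the sets are disjoint with probability
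\[
 \frac1n\Big(1-\frac1n\Big)^2+\Big(1-\frac1n\Big)\Big(1-\frac2n\Big)^2\ge\frac18
 \qquad(n\ge2).
\]
Hence we can take $\alpha=4$ and $\beta=1/8$. For $n\ge4$, the same parameters cover two distinct random bins, and also one bin from each of two tables of size $n/2$, as in~\cite{DKRT}. For $d$ such hash functions and $n\ge2d^2$, we can take $\alpha=d^2$ and $\beta=1/2$.

Some condition on $H$ is needed. If every key may use every bin, then always choosing a least loaded bin keeps all loads at most $\ceil\mu$.

\subsection{Strategies}

A \emph{sequence} consists of insertions of absent keys and deletions of present keys, with at most $m$ keys present at any time. It is independent of $H$ and of the random bits of the strategy.

A \emph{strategy} sees the operations one at a time, and keeps each present key $x$ in a bin of $H(x)$. It may know all of $H$, remember the whole history, and use unlimited computation. Changing the bin of a present key is a \emph{move}.

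Write $W$ for the overflow. When exactly $m$ keys are present, the numbers $\ell_i-\mu$ sum to zero, so
\begin{equation}\label{eq:overflow}
 \sum_i|\ell_i-\mu|=2W
 \qquad\text{and}\qquad
 \max_i\ell_i\ge\mu+\frac Wn .
\end{equation}

\subsection{Walk sequences}

Let $V$ be a finite set of \emph{states}, and let $Q$ be a positive integer with
\begin{equation}\label{eq:room}
 (|V|+1)Q\le m .
\end{equation}
Fix the following disjoint sets of keys: a \emph{block} $F_a$ of size $Q$ for each $a\in V$, a set $X$ of $2Q$ \emph{couriers}, and $m-(|V|+1)Q$ \emph{resting} keys.

\begin{definition}
Let $a_0,\ldots,a_T$ be states, and let $C_0,\ldots,C_T$ be subsets of $X$ of size $Q$. The corresponding \emph{walk sequence} first inserts all blocks, the resting keys and $C_0$. It then performs rounds $t=1,\ldots,T$, each consisting of four steps.
\begin{enumerate}
\item Delete the keys of $F_{a_{t-1}}$ and $C_{t-1}$.
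\item Insert the keys of $X$.
\item Delete the keys of $X\setminus C_t$.
\item Insert the keys of $F_{a_{t-1}}$.
\end{enumerate}
\end{definition}

Within a step, keys are handled in a fixed order unless we say otherwise. The sequence has $m+6QT$ operations. It never has more than $m$ keys present, and has exactly $m$ at the end of each round. Steps 1 and 2 of round $t$ do not depend on $a_t$ or $C_t$.

We write $b_t(x)$ for the bin of courier $x$ at the end of step 2 of round $t$. We write $W_t$ for the overflow at the end of round $t$, and $R$ for the total number of moves.

\section{Maximum load of an arbitrary strategy}\label{sec:main}

The proof of Theorem~\ref{thm:main} has two parts. We first bound a quantity that we call the gain in terms of overflow and moves. This part is deterministic and does not involve the hash functions. We then construct a random walk whose gain is large however the couriers are placed.

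\begin{lemma}\label{lem:walk}
Consider a walk sequence. Let $\Lambda\ge1$, and let $\lambda:V\to[-\Lambda,\Lambda]^n$ satisfy $|\lambda_i(a_t)-\lambda_i(a_{t-1})|\le2$ for all $i$ and $t$. Define the \emph{gain} of round $t$ by
\[
 G_t=\sum_{x\in C_t}\big(\lambda_{b_t(x)}(a_t)-\lambda_{b_t(x)}(a_{t-1})\big).
\]
Then, however the keys are placed,
\[
 \sum_{t=1}^TG_t\le4\sum_{t=1}^TW_t+4\Lambda R+6\Lambda m .
\]
\end{lemma}

\begin{proof}
For $x\in F_a$ put $\lambda^x=\lambda(a)$, and for a resting key put $\lambda^x=0$. The \emph{current state} is $a_{t-1}$ during round $t$, and switches to $a_t$ when the round ends. If the current state is $a$, and $b(x)$ denotes the current bin of $x$, let
\[
 \Psi=\sum_{x\notin X\text{ present}}\big(\lambda^x_{b(x)}-\lambda_{b(x)}(a)\big)+\mu\sum_{i}\lambda_i(a).
\]
At all times $|\Psi|\le2\Lambda m+\Lambda m=3\Lambda m$.

Insertions and deletions during the rounds do not change $\Psi$. They involve only couriers, which do not appear in the sum, and keys of the current block, whose terms are zero. Moving a courier does not change $\Psi$ either, and moving any other key changes it by at most $4\Lambda$.

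Consider the switch at the end of round $t$, and put $u=\lambda(a_t)-\lambda(a_{t-1})$. The couriers present are those of $C_t$, so $\Psi$ changes by
\[
 -\sum_{x\notin X\text{ present}}u_{b(x)}+\mu\sum_iu_i
 =\sum_{x\in C_t}u_{b(x)}-\sum_iu_i(\ell_i-\mu).
\]
The first sum on the right differs from $G_t$ by at most $4$ for each move of a courier in round $t$. The second is at most $4W_t$ by~\eqref{eq:overflow}. Summing over the rounds, the total change of $\Psi$ is at least $\sum_t(G_t-4W_t)-4\Lambda R$. It is also at most $6\Lambda m$.
\end{proof}

We now define the random walk. For an integer $k\ge1$, set
\begin{equation}\label{eq:params}
\begin{aligned}
 Q&=kn, & D&=\ceil{\frac{8\alpha k}\beta}, & \Gamma&=\frac{\beta Q}{8\sqrt{3D}},\\
 M&=\ceil{d\Big(\frac{64Q}\Gamma\Big)^2}, & \Lambda&=\frac M{\sqrt D}, & T&=\ceil{\frac{6\Lambda m}\Gamma}.
\end{aligned}
\end{equation}
Then $M\ge D$, $\Lambda\ge1$ and $\Gamma\le Q$. The orders of magnitude are
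\[
 D,M=\Theta(k),\qquad \Lambda=\Theta(\sqrt k),\qquad \Gamma=\Theta(n\sqrt k),\qquad T=\Theta(\mu).
\]
Let $V=\{-1,1\}^M$. There is a constant $c_1>0$ such that~\eqref{eq:room} holds whenever $k\le c_1\log\mu$, and we assume this from now on. In particular,
\begin{equation}\label{eq:Tlarge}
 T\ge m/Q\ge2^M\ge M .
\end{equation}

Group the couriers into $Q$ fixed pairs, and write $x'$ for the partner of $x$. For each $j\in[M]$, choose a \emph{split} $g_j:X\to\{-1,1\}$ with $g_j(x')=-g_j(x)$, using an independent uniform sign for each pair and each $j$. Let $a[j]$ be the $j$th coordinate of a state $a$, and let $a^{(j)}$ be $a$ with that coordinate negated. Start with any fixed $a_0$ and $C_0$. In round $t$, draw $j_t\in[M]$ uniformly and independently, and set
\[
 a_t=a_{t-1}^{(j_t)},\qquad C_t=\{x\in X:\ g_{j_t}(x)=-a_{t-1}[j_t]\}.
\]
Each $C_t$ has exactly $Q$ keys. We call the result the \emph{hypercube sequence}. It is independent of $H$, and has $O(mk)$ operations.

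Next we define $\lambda$. It depends on $H$, and is used only in the analysis. Call a courier $x$ \emph{good} if $H(x)\cap H(x')=\emptyset$, and every bin of $H(x)\cup H(x')$ is a choice of at most $D$ couriers. A courier is good exactly when its partner is. The following lemma is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:good}
The expected number of good couriers is at least $\beta Q$. With probability at least $\beta/4$, their number is at least $\beta Q/2$.
\end{lemma}

Let $N_i$ be the set of good couriers $x$ with $i\in H(x)$. It has at most $D$ elements, and at most one from each pair. For fixed $H$ and $j$, the signs $g_j(x)$, $x\in N_i$, are thus independent. Add $D-|N_i|$ new independent uniform signs, and let $\delta_{j,i}\in\{-1,0,1\}$ be the sign of the sum of all $D$ of them, with $\sgn0=0$. Define
\[
 S_i(a)=\sum_{j=1}^Ma[j]\,\delta_{j,i},\qquad
 \lambda_i(a)=\Lambda\tanh\frac{S_i(a)}\Lambda .
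\]
A step of the walk changes $S_i$, and hence $\lambda_i$, by at most $2$. So Lemma~\ref{lem:walk} applies.

If courier $x$ is placed in bin $i$ while the current state is $a$, its contribution to the gain, averaged over the next step of the walk, is
\[
 \kappa(a,x,i)=\frac1M\sum_{j=1}^M\ind{g_j(x)=-a[j]}\,\big(\lambda_i(a^{(j)})-\lambda_i(a)\big).
\]
The next lemma says that this is about $1/\sqrt D$ for \emph{every} choice of a good courier. It too is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:drift}
There is a number $\theta\ge1/\sqrt{3D}$, depending only on $D$, with the following property. Fix $H$, a state $a$, a courier $x$ and a bin $i$, and define $\eta(a,x,i)$ by
\[
 \kappa(a,x,i)=\theta\big(\ind{x\in N_i}-\ind{x'\in N_i}\big)+\eta(a,x,i).
\]
Then $\E[\eta(a,x,i)^4]\le(8/\sqrt M)^4$, where the expectation is over the splits and the added signs.
\end{lemma}

Note that
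\begin{equation}\label{eq:own}
 \ind{x\in N_i}-\ind{x'\in N_i}=\ind{x\text{ is good}}\qquad\text{for all }i\in H(x).
\end{equation}
Theorems~\ref{thm:main} and~\ref{thm:moves} both follow from the next lemma.

\begin{lemma}\label{lem:main}
For every strategy, the hypercube sequence satisfies
\[
 \sum_{t=1}^TW_t+\Lambda R\ge\frac{T\Gamma}4
\]
with probability at least $\beta/8$.
\end{lemma}

\begin{proof}
Fix any $H$ with at least $\beta Q/2$ good couriers. By Lemma~\ref{lem:good}, it suffices to prove that the inequality then holds with probability at least $1/2$.

Let $\mathcal F_t$ be generated by $H$, the splits, the added signs, the random bits of the strategy, and $j_1,\ldots,j_{t-1}$. The state $a_{t-1}$ and the placement $b_t$ are determined by $\mathcal F_t$, while $j_t$ is independent of it. Hence
\begin{equation}\label{eq:cond}
 \E[G_t\mid\mathcal F_t]=\sum_{x\in X}\kappa(a_{t-1},x,b_t(x)).
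\end{equation}
We have $b_t(x)\in H(x)$ and $\theta\beta Q/2\ge4\Gamma$. So Lemma~\ref{lem:drift} and~\eqref{eq:own} give
\[
 \E[G_t\mid\mathcal F_t]\ge4\Gamma-e_t,\qquad\text{where}\quad
 e_t=\sum_{x\in X}\ \max_{i\in H(x)}|\eta(a_{t-1},x,i)| .
\]
The error $e_t$ does not depend on the strategy. The state $a_{t-1}$ is a function of $j_1,\ldots,j_{t-1}$, so it is independent of the splits and the added signs. Bounding the fourth power of each maximum by the sum of the fourth powers, we get
\[
 \E\,e_t\le2Q\cdot\frac{8d^{1/4}}{\sqrt M}\le16Q\sqrt{\frac dM}\le\frac\Gamma4 .
\]
By Markov's inequality, $\sum_te_t\le T\Gamma$ with probability at least $3/4$.

The variables $G_t-\E[G_t\mid\mathcal F_t]$ are martingale differences. Each has variance at most $4Q^2$, since $|G_t|\le2Q$. By Chebyshev's inequality, their sum is below $-T\Gamma$ with probability at most $4Q^2/(T\Gamma^2)$. This is at most $1/4$, by~\eqref{eq:params} and~\eqref{eq:Tlarge}.

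Thus $\sum_tG_t\ge2T\Gamma$ with probability at least $1/2$. As $6\Lambda m\le T\Gamma$, Lemma~\ref{lem:walk} then gives $4\sum_tW_t+4\Lambda R\ge T\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the hypercube sequence with $k=\lfloor c_1\log\mu\rfloor$, which is at least $1$ for large $\mu$. The fixed times are the ends of the rounds. A stable strategy has $R=0$. By Lemma~\ref{lem:main}, with probability at least $\beta/8$ the average of the $W_t$ is at least $\Gamma/4=\Omega(n\sqrt{\log\mu})$.

The expectation of this average is at least $\beta\Gamma/32$. So for some fixed sequence and some round $t$, the expectation of $W_t$ over $H$ and the strategy's random bits is at least $\beta\Gamma/32$. The bound on the maximum load follows from~\eqref{eq:overflow}.
\end{proof}

\section{Moves and longer probe sequences}\label{sec:relax}

Both extensions use the hypercube sequence. For the first, we choose $k$ according to the overflow that the strategy is allowed.

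\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Suppose that the strategy makes at most $\rho$ expected moves per operation on every sequence. By~\eqref{eq:Tlarge}, the hypercube sequence has at most $7QT$ operations. Taking expectations in Lemma~\ref{lem:main} and dividing by $T$ gives
\[
 \Delta n+7\rho\Lambda Q\ge\frac{\beta\Gamma}{32}.
\]
Hence there are constants $c_2,c_3>0$ such that
\[
 \Delta+c_3\,\rho\,k^{3/2}\ge c_2\sqrt k
 \qquad\text{for all integers }1\le k\le c_1\log\mu .
\]
Take $k=\ceil{(2\Delta/c_2)^2}$, which is in this range if the constant $c$ of the theorem is small enough. Then $\Delta\le c_2\sqrt k/2$, so $\rho\ge c_2/(2c_3k)=\Omega(1/\Delta^2)$.
\end{proof}

For the second, we use that Lemma~\ref{lem:walk} puts no restriction on the placement, and that Lemma~\ref{lem:drift} covers all bins.

\begin{proof}[Proof of Theorem~\ref{thm:probes}]
Let $d=\ceil{100r_0}$ and $H(x)=\{h_1(x),\ldots,h_d(x)\}$. For $n\ge2d^2$, this choice function is universal with $\alpha=d^2$ and $\beta=1/2$. Use the hypercube sequence with $k=\lfloor c_1\log\mu\rfloor$. Include all probe sequences in $\mathcal F_t$, so that~\eqref{eq:cond} still holds.

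Fix a round $t$ and a courier $x$. Let $r$ be the cost of inserting $x$ in this round, and put $\eta_s=\eta(a_{t-1},x,h_s(x))$ for $s\ge1$. By~\eqref{eq:own},
\[
 \kappa(a_{t-1},x,b_t(x))\ge\theta\big(\ind{x\text{ is good}}-2\cdot\ind{r>d}\big)-|\eta_r| .
\]
Markov's inequality gives $\Pr[r>d]\le1/100$. To bound the last term, put $Z=(\sum_{s\ge1}\eta_s^4/s^2)^{1/4}$. Then $|\eta_r|\le\sqrt r\,Z$, and Lemma~\ref{lem:drift} gives $\E Z^4\le2(8/\sqrt M)^4\le(10/\sqrt M)^4$. By the Cauchy--Schwarz inequality,
\[
 \E|\eta_r|\le\sqrt{r_0}\cdot\frac{10}{\sqrt M}\le\sqrt{\frac dM}\le\frac\Gamma{64Q}.
\]
Now sum over the $2Q$ couriers. Using Lemma~\ref{lem:good} and $\theta Q\ge16\Gamma$, we obtain
\[
 \E\,G_t\ge\theta\Big(\frac Q2-\frac Q{25}\Big)-\frac\Gamma{32}\ge5\Gamma .
\]
Lemma~\ref{lem:walk}, with $R=0$ and $6\Lambda m\le T\Gamma$, yields $\sum_t\E W_t\ge T\Gamma$. As before, some fixed sequence and round have expected overflow at least $\Gamma=\Omega(n\sqrt{\log\mu})$, and~\eqref{eq:overflow} finishes the proof.
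\end{proof}

\section{Maximum load of ID-oblivious strategies}\label{sec:oblivious}

We now prove Theorem~\ref{thm:oblivious}. The \emph{type} of a key is its ordered pair of choices. Following~\cite{BK}, an ID-oblivious strategy is told only the type of an inserted key. At a deletion, it is told only the rank of the deleted key in the insertion order of the keys present. Against such a strategy, one split suffices, since we can hide it by shuffling the couriers. The hypercube can then be replaced by a path, which leaves room for many more couriers.

Let $I=\{1\}$ for independent choices, and let $I=\{1,2\}$ for distinct choices. A type is \emph{inside} if both of its bins are in $I$, \emph{outside} if neither is, and \emph{mixed} otherwise. In both models, some inside type and some outside type have positive probability.

Partition $X$ into fixed sets $A$ and $B$ of size $Q$. Let $A_e$ and $B_e$ be their numbers of keys of type $e$, and put
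\[
 Y=\sum_{e\text{ inside}}(A_e-B_e)-\sum_{e\text{ mixed}}|A_e-B_e| .
\]
The following lemma is proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:clt}
There is a constant $p>0$, depending only on $n$, such that $\Pr[Y\ge\sqrt Q]\ge p$ for all sufficiently large $Q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
Let $L=\ceil{16\sqrt Q}$, where $Q$ is the largest integer for which $(L+1)Q\le m$. Then $Q=\Theta(m^{2/3})$. Take $V=\{1,\ldots,L\}$ and $T=\ceil{48Lm/\sqrt Q}=O(m)$.

Choose $a_0\in V$ uniformly, and let $C_0=A$. In step 2 of each round, insert the couriers in a new uniformly random order. Then draw a uniform sign $\sigma_t$. Set $C_t=A$ if $\sigma_t=1$, and $C_t=B$ otherwise. Set $a_t=a_{t-1}+\sigma_t$ if this lies in $V$, and $a_t=a_{t-1}$ otherwise. The transition matrix is symmetric, so every $a_t$ is uniform on $V$. The sequence has $O(m^{5/3})$ operations.

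We apply Lemma~\ref{lem:walk} with $\lambda_i(a)=a\cdot\ind{i\in I}$ and $\Lambda=L$. Fix hash values with $Y\ge\sqrt Q$.

Condition on the strategy's random bits, on everything before step 2 of round $t$, and on the list of types seen in that step. This determines the bin used at each position of the list. The keys of each type still occupy the positions of that type in uniformly random order. Let $y_e$ be the fraction of positions of type $e$ that are placed in $I$. We have $y_e=1$ for inside types, $y_e=0$ for outside types, and $0\le y_e\le1$ for mixed types. Hence the conditional expectation of
\[
 |\{x\in A:b_t(x)\in I\}|-|\{x\in B:b_t(x)\in I\}|
\]
is $\sum_ey_e(A_e-B_e)\ge Y$, the sum being over the types that occur.

If $1<a_{t-1}<L$, the average of $G_t$ over $\sigma_t$ is half of this difference. In the two remaining states, $G_t\ge-Q$. Therefore
\[
 \E\,G_t\ge\Big(1-\frac2L\Big)\frac{\sqrt Q}2-\frac{2Q}L\ge\frac{\sqrt Q}4 .
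\]
Since $R=0$ and $6Lm\le T\sqrt Q/8$, Lemma~\ref{lem:walk} gives $\sum_t\E W_t\ge T\sqrt Q/32$.

For all other hash values, the overflow is nonnegative. By Lemma~\ref{lem:clt}, some fixed sequence and round thus have expected overflow at least $p\sqrt Q/32=\Omega(m^{1/3})$. Now apply~\eqref{eq:overflow}.
\end{proof}

\section{Proofs of the probabilistic lemmas}\label{sec:lemmas}

It remains to prove Lemmas~\ref{lem:good}, \ref{lem:drift} and~\ref{lem:clt}.

\begin{proof}[Proof of Lemma~\ref{lem:good}]
For a courier $x$, universality gives
\[
 \E\sum_{y\in X\setminus\{x\}}|H(x)\cap H(y)|\le\frac{2Q\alpha}n=2\alpha k .
\]
If some bin of $H(x)$ is a choice of more than $D$ couriers, this sum is at least $D$. By Markov's inequality, that has probability at most $2\alpha k/D\le\beta/4$. The same bound holds for $x'$, and $H(x)$ and $H(x')$ are disjoint with probability at least $\beta$. So $x$ is good with probability at least $\beta/2$, which proves the first claim.

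The number of good couriers is at most $2Q$. It is therefore at least $\beta Q/2$ with probability at least $(\beta Q-\beta Q/2)/(2Q)=\beta/4$.
\end{proof}

For the next proof, write $\|Z\|_4=(\E Z^4)^{1/4}$. If $Z_1,\ldots,Z_s$ are independent, have mean zero, and are bounded in absolute value by $K$, then expanding the fourth power gives
\begin{equation}\label{eq:fourth}
 \Big\|\sum_{j=1}^sZ_j\Big\|_4\le3^{1/4}K\sqrt s .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $\Sigma$ be a sum of $D$ independent uniform signs, and put $\theta=\E|\Sigma|/D$. We have $\E\Sigma^2=D$ and $\E\Sigma^4\le3D^2$. Jensen's inequality and H\"older's inequality $\E\Sigma^2\le(\E|\Sigma|)^{2/3}(\E\Sigma^4)^{1/3}$ give
\[
 \frac1{\sqrt{3D}}\le\theta\le\frac1{\sqrt D}.
\]
By symmetry, each of the $D$ signs has inner product $\theta$ with $\sgn\Sigma$. So $\E[\delta_{j,i}g_j(x)]$ equals $\theta$ if $x\in N_i$, and $-\theta$ if $x'\in N_i$. If neither is in $N_i$, the two factors are independent and the expectation is zero. In all cases,
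\[
 \E[\delta_{j,i}g_j(x)]=\bar\gamma,\qquad\text{where}\quad
 \bar\gamma=\theta\big(\ind{x\in N_i}-\ind{x'\in N_i}\big).
\]

We first treat the version of $\kappa$ in which $\lambda_i$ is replaced by $S_i$. We have $S_i(a^{(j)})-S_i(a)=-2a[j]\delta_{j,i}$, and $-2a[j]\cdot\ind{g_j(x)=-a[j]}=g_j(x)-a[j]$. That version is therefore
\[
 \gamma=\frac1M\sum_{j=1}^M\delta_{j,i}\big(g_j(x)-a[j]\big).
\]
The summands are independent, and have absolute value at most $2$. Each has mean $\bar\gamma$, since $\E\delta_{j,i}=0$. Applying~\eqref{eq:fourth} with $K=3$ gives $\|\gamma-\bar\gamma\|_4\le4/\sqrt M$.

Now let $\phi(s)=\Lambda\tanh(s/\Lambda)$ and $S=S_i(a)$. We have
\[
 0\le\phi'(s)\le1,\qquad 1-\phi'(s)=\tanh^2(s/\Lambda)\le|s|/\Lambda,\qquad |\phi''(s)|\le1/\Lambda .
\]
Each step changes $S$ by at most $2$, so Taylor's theorem gives $|\kappa(a,x,i)-\phi'(S)\gamma|\le2/\Lambda$. Consequently
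\[
 |\eta(a,x,i)|\le|\gamma-\bar\gamma|+\frac{|S|}{\Lambda\sqrt D}+\frac2\Lambda .
\]
By~\eqref{eq:fourth}, $\|S\|_4\le2\sqrt M$. Since $\Lambda=M/\sqrt D$ and $D\le M$, the last two terms each have norm at most $2/\sqrt M$. The triangle inequality gives $\|\eta(a,x,i)\|_4\le8/\sqrt M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Consider only types of positive probability, and let $q$ be the vector of their probabilities. The types of distinct keys are independent. By the central limit theorem, the vector with coordinates $(A_e-B_e)/\sqrt Q$ converges to a centered Gaussian vector with covariance $2(\operatorname{diag}(q)-qq^{\mathsf T})$. The support of this Gaussian is the whole hyperplane $\sum_ez_e=0$.

The set of vectors $z$ with
\[
 \sum_{e\text{ inside}}z_e-\sum_{e\text{ mixed}}|z_e|>1
\]
is open. It meets the hyperplane, as we see by putting $2$ on one inside type, $-2$ on one outside type, and $0$ elsewhere. Its Gaussian measure is therefore positive, and we can take $p$ to be half of that measure.
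\end{proof}

\end{document}
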